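# Sharp bounds on the strange–antistrange asymmetry of the nucleon sea from the strange magnetic moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the $\Lambda K$ contribution to $s(x)-\bar s(x)$ without choosing the shape of the light-front wave function, its width or the fluctuation probability. For both standard forms of the spin coupling we find the best possible upper and lower bounds, at each $x$ and for each moment, in units of the contribution $\mu_s$ of the same state to the strange magnetic moment. With stated inputs for the $\Lambda$ and the kaon, $\langle x(s-\bar s)\rangle\le 0.0332\,|\mu_s|$ at the scale 2 GeV. If this state accounts for the lattice value of $\mu_s$, the ceiling is $6.0(7)\times10^{-4}$.

## I. INTRODUCTION

The nucleon has no net strangeness, but its strange quarks and antiquarks need not carry the same momentum. The difference is usually summarized by

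$$S^-=\int_0^1dx\,x\,[s(x)-\bar s(x)].$$

A small perturbative asymmetry appears in three-loop evolution [1]. A nonperturbative one arises when the nucleon dissociates into a hyperon, which holds the $s$, and a kaon, which holds the $\bar s$ [2,3].

The second effect depends on a light-front wave function (LFWF) that is not known, and different models disagree even on its sign [4]. Vega, Schmidt, Gutsche and Lyubovitskij [5] evaluated it for one Gaussian and two holographic LFWFs. Assuming a fluctuation probability of 1.27%, they obtained $S^-=(1.02\pm0.55)\times10^{-3}$, where the error is the spread among the functions tried. Later chiral calculations, each with a chosen family of regulators, gave $-0.07$ to $1.12$ [6] and $0.9$ to $2.5$ [7] in units of $10^{-3}$.

The idea of constraining the asymmetry with elastic form factors is not ours. Melnitchouk and Malheiro [8] applied it to the kaon cloud with particular vertex functions. Hobbs, Alberg and Miller [9] related the two kinds of observable through parameter scans of a spectator model. Sufian et al. [10] fitted a Gaussian $\Lambda K$ wave function and a holographic model to the lattice strange Dirac form factor. Each of these relations depends on a parametrization.

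In this work we replace the parametrization by inequalities that hold for two infinite-dimensional classes of LFWFs, and we show that the constants cannot be improved. The key fact is that the asymmetry and the strange magnetic moment are both linear in the same probability density. The magnetic moment is now known to 11% from lattice QCD at the physical point [11].

In Sec. II we derive the inequalities. In Sec. III we evaluate them and compare with earlier predictions. Section IV contains our conclusions.

## II. $s(x)-\bar s(x)$ ASYMMETRY AND STRANGE MAGNETIC MOMENT IN A LIGHT-FRONT APPROACH

Let the $\Lambda$ have momentum fraction $y$ and transverse momentum $\mathbf k$, and let $w=1-y$ be the kaon fraction. The invariant mass of the pair is

$$M^2=\frac{k^2+m_\Lambda^2}{y}+\frac{k^2+m_K^2}{w}. \tag{1}$$

In the helicity convention of Ref. [12], a vertex $\bar u_\Lambda\gamma_5u$ gives the matrix LFWF

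$$\Psi=\chi(w,k)\,V,\qquad V=\boldsymbol\sigma\cdot\mathbf k-A\sigma_3,\qquad A=m_\Lambda-y\,m_*. \tag{2}$$

Here $m_*$ is the mass in the spinor $u$. Meson-cloud models use $m_*=m_N$, and rotationally invariant constituent models use $m_*=M$. Since $V^2=A^2+k^2$, the probability element is

$$dP=|\chi|^2(A^2+k^2)\,\frac{dw\,d^2k}{16\pi^3}. \tag{3}$$

Its integral $P$ is finite and otherwise unspecified.

The asymmetry is the usual convolution [2–5],

$$s(x)-\bar s(x)=\int dP\left[\frac1y\,q_\Lambda\Big(\frac xy\Big)-\frac1w\,q_K\Big(\frac xw\Big)\right]. \tag{4}$$

The valence densities $q_\Lambda$ (of $s$ in the $\Lambda$) and $q_K$ (of $\bar s$ in the $K^+$) are nonnegative and normalized to one. We take them to be continuous for $z>0$ and zero for $z\ge1$. For a bounded weight $h$, or for a delta function that selects one value of $x$,

$$S_h\equiv\int dx\,h\,(s-\bar s)=\int dP\,n(w),\qquad n(w)=\int_0^1dz\,\big[h(yz)q_\Lambda(z)-h(wz)q_K(z)\big]. \tag{5}$$

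If $h$ is nondecreasing, then $n$ is nonincreasing. This case covers all positive moments and all tails $\int_x^1(s-\bar s)$. For $S^-$,

$$n(w)=a_\Lambda(1-w)-a_Kw,\qquad a_{\Lambda,K}=\int_0^1dz\,z\,q_{\Lambda,K}(z). \tag{6}$$

We obtain the magnetic moment from the plus component of $\bar s\gamma^\mu s$ at $q^+=0$ [12]. For a spin-1/2 particle of mass $m$, its normalized helicity matrix is $F_1-F_2\,\sigma_3\,\boldsymbol\sigma\cdot\mathbf q/2m$. The $\Lambda$ has $F_1(0)=1$ and a strange anomalous moment $F_2(0)\equiv\kappa$. The kaon has charge $-1$ under this current. To first order in $\mathbf q$, the $\Lambda K$ contribution $\mu_s$ therefore satisfies

$$-\frac{\mu_s}{2m_N}\sigma_3\,\boldsymbol\sigma\cdot\mathbf q=\int\frac{dw\,d^2k}{16\pi^3}\Big[\Psi^\dagger(\mathbf k+w\mathbf q)\Big(1-\frac{\kappa\,\sigma_3\,\boldsymbol\sigma\cdot\mathbf q}{2m_\Lambda}\Big)-\Psi^\dagger(\mathbf k-y\mathbf q)\Big]\Psi(\mathbf k). \tag{7}$$

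Because $w+y=1$, the two shifts combine into $(\mathbf q\cdot\nabla\Psi^\dagger)\Psi$. The term containing $\nabla\chi^*$ is odd in $\mathbf k$ and drops out. The remaining azimuthal averages are

$$(\mathbf q\cdot\nabla V)V\to\big(A-\tfrac12k\,\partial_kA\big)\,\sigma_3\,\boldsymbol\sigma\cdot\mathbf q,\qquad V\sigma_3\,\boldsymbol\sigma\cdot\mathbf q\,V\to-A^2\sigma_3\,\boldsymbol\sigma\cdot\mathbf q.$$

Hence

$$-\mu_s=\int dP\,j,\qquad j=m_N\,\frac{2A-k\,\partial_kA+\kappa A^2/m_\Lambda}{A^2+k^2}. \tag{8}$$

No derivative of the unknown function $\chi$ remains.

In each class below we write $dP$ as a positive mixture of normalized elementary distributions, labeled by $\alpha$. A bar denotes the average over one of them. If every $\bar j_\alpha$ is positive, then $\mu_s<0$, and $S_h/|\mu_s|$ is a weighted mean of the ratios $\bar n_\alpha/\bar j_\alpha$. Thus

$$\inf_\alpha\frac{\bar n_\alpha}{\bar j_\alpha}\;\le\;\frac{S_h}{|\mu_s|}\;\le\;\sup_\alpha\frac{\bar n_\alpha}{\bar j_\alpha}. \tag{9}$$

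Both ends are sharp if every elementary distribution is a limit of allowed LFWFs. We now identify these distributions and establish positivity.

### A. Meson-cloud wave functions

Here $m_*=m_N$, so $A=\Delta+wm_N>0$ with $\Delta=m_\Lambda-m_N$. The scalar factor is [4]

$$\chi=\frac{G(w,k)}{y\sqrt w\,(M^2-m_N^2)}, \tag{10}$$

with the coupling constant absorbed in the vertex function $G$. Let $t=(p_N-p_\Lambda)^2$ and $\tau=\Delta^2-t$. Direct substitution gives

$$A^2+k^2=y\tau,\qquad w\,(M^2-m_N^2)=m_K^2-t. \tag{11}$$

Our only assumption on $G$ is that *at fixed $t$, $|G|$ does not increase with $M^2$*. By Eq. (11), this means that $|G|$ is nondecreasing in $w$.

At fixed $t$, both $k^2=y\tau-A^2$ and the hyperon virtuality $y(M^2-m_N^2)$ also decrease with $w$. The class therefore contains every decreasing cutoff in $M^2$, in $k^2$ or in the hyperon virtuality, multiplied by any function of $t$.

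Changing variables from $k^2$ to $\tau$ gives the Sullivan form [13],

$$dP=\frac{|G|^2}{16\pi^2}\,\frac{\tau\,d\tau}{(m_K^2-t)^2}\;w\,dw,\qquad 0<w<v. \tag{12}$$

The endpoint $v\in(0,1)$ is the point where $k=0$, and it is fixed uniquely by $\tau=(\Delta+vm_N)^2/(1-v)$.

A nonnegative nondecreasing function of $w$ is a positive mixture of steps $\theta(w-v_0)$. The elementary distributions thus have fixed $\tau$ and density $2w/(v^2-v_0^2)$ on $v_0<w<v$. Each is approached by taking $G$ to be a smoothed step in $w$ times a narrow peak in $t$.

Using $m_\Lambda-A=ym_N$, the kernel (8) becomes

$$j=\frac{m_N}{m_\Lambda\tau}\left[(\kappa+2)\frac{A^2}{y}+2m_NA\right]. \tag{13}$$

For $\kappa\ge-2$ it is positive, increasing and convex in $w$. Equation (9) therefore holds with $\alpha=(v_0,v)$, and it is sharp.

For nondecreasing $h$ the upper bound simplifies. Raising $v_0$ cannot raise $\bar n$ or lower $\bar j$. The supremum is nonnegative, because $n(0^+)\ge0$. We may therefore set $v_0=0$. With

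$$r=\frac{m_\Lambda}{m_N},\qquad d=r-1,\qquad\omega=\bar w=\frac{2v}{3},\qquad\ell=\overline{1/y}=-\frac{2\,[v+\ln(1-v)]}{v^2},$$

the average of Eq. (13) is

$$\bar j(v)=\frac{1-v}{(d+v)^2}\left[2(r\ell-1)+\kappa\Big(r\ell-2+\frac{1-\omega}{r}\Big)\right]. \tag{14}$$

For the second moment we arrive at the sharp bound

$$\boxed{\,S^-\le C_A\,|\mu_s|,\qquad C_A=\sup_{0<v<1}\frac{a_\Lambda-\frac23(a_\Lambda+a_K)\,v}{\bar j(v)}\,} \tag{15}$$

Some restriction on $G$ is necessary. A density concentrated at fixed small $w$ and $k\to\infty$ has $n>0$ and $j\to0$, so it would violate any bound of this form.

The spinless Gaussian and first holographic LFWFs of Ref. [5] have probability densities in this class. For $dP=\rho\,dw\,dk^2$, our condition says that $y\rho/w$ is nondecreasing in $w$ at fixed $t$.

- For $\rho\propto e^{-M^2/4\beta^2}$ it requires $y(M^2-m_N^2)\ge4\beta^2$. The left side is at least $m_\Lambda^2-(m_N-m_K)^2$, so $\beta\le0.51$ GeV suffices.
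- For $\rho\propto e^{-M^2/\beta^2}/(yw)$ it requires $M^2-m_N^2\ge2\beta^2$, so $\beta\le0.92$ GeV suffices.

The preferred widths of Refs. [5,10], 0.31–0.35 GeV, lie inside these ranges. We make no claim for the symmetrized second holographic variant of Ref. [5].

### B. Rotationally invariant wave functions

In a Poincaré-invariant constituent description [14], a $\Lambda K$ state with $J^P=\frac12^+$ is a P wave: $\boldsymbol\sigma\cdot\mathbf p$ times an arbitrary radial function. Here $\mathbf p=(\mathbf k,p_z)$ is the $\Lambda$ momentum in the rest frame of the pair, and

$$E_i=\sqrt{m_i^2+p^2},\qquad M=E_\Lambda+E_K,\qquad yM=E_\Lambda+p_z,\qquad wM=E_K-p_z.$$

The Melosh rotation to light-front helicities gives Eq. (2) with $m_*=M$, since

$$(m_\Lambda+yM+\sigma_3\,\boldsymbol\sigma\cdot\mathbf k)\,\boldsymbol\sigma\cdot\mathbf p=(E_\Lambda+m_\Lambda)\,V.$$

We impose nothing on the radial function beyond normalizability. The elementary distributions are isotropic shells of fixed $M$, and a narrow radial function approaches any one of them.

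Define $M_0=m_\Lambda+m_K$, $w_0=m_K/M_0$ and $\xi=M_0^2/M^2\le1$. On a shell,

$$\bar w=\frac{E_K}{M}=\frac12-\frac{m_\Lambda^2-m_K^2}{2M^2}=w_0+\big(\tfrac12-w_0\big)(1-\xi). \tag{16}$$

To average the magnetic kernel we use

$$A^2+k^2=2yM(E_\Lambda-m_\Lambda),\qquad-k\,\partial_kA=\frac{k^2}{wM},\qquad\overline{m_\Lambda/(yM)}=\frac{\eta}{\sinh\eta},$$

where $p=m_\Lambda\sinh\eta$. Equation (8) then gives

$$\bar j(M)=m_N\left[\Omega+\frac{\kappa-(\kappa+2)\zeta}{2m_\Lambda}\right],\qquad\Omega=\frac{\overline{k^2/(ywM^2)}}{2(E_\Lambda-m_\Lambda)},\qquad\zeta=\frac{1-\eta/\sinh\eta}{\cosh\eta-1}. \tag{17}$$

We estimate $\zeta$ and $\Omega$ in turn. The inequality $\zeta\le1/3$ is equivalent to $3\eta-4\sinh\eta+\frac12\sinh2\eta\ge0$. It holds because the left side vanishes at zero and has derivative $2(\cosh\eta-1)^2$.

For $\Omega$ we write

$$\frac1{ywM^2}=\frac1M\left[\frac1{E_\Lambda+p_z}+\frac1{E_K-p_z}\right].$$

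The part of this expression that is even in $p_z$ is at least $1/(E_\Lambda E_K)$. Also $\overline{k^2}=2p^2/3$. Equation (16) implies $m_\Lambda/E_\Lambda\ge\sqrt\xi$ and $m_K/E_K=\sqrt\xi\,w_0/\bar w$. Therefore

$$\Omega\ge\frac{1+m_\Lambda/E_\Lambda}{3E_K}\ge\frac{2}{3m_K}\,\frac{\xi w_0}{\bar w}. \tag{18}$$

By Eq. (16) again, $\xi w_0/\bar w=1-(1-\xi)/(2\bar w)$, which lies in $(0,1]$. For $\kappa\ge1$ it follows that

$$\bar j(M)\ge j_0\,\frac{\xi w_0}{\bar w}\ge j_0\left[1-\frac{1-\xi}{2w_0}\right],\qquad j_0=\frac{2m_N}{3m_K}+\frac{(\kappa-1)m_N}{3m_\Lambda}, \tag{19}$$

with equality in the limit $M\to M_0$. The first inequality shows that $\bar j>0$. Equation (9) therefore holds with $\alpha=M$, and it is sharp.

The value of $j_0$ gives an independent check of Eq. (8). A nonrelativistic P wave has $\langle\sigma_z\rangle=-1/3$ and $\langle L_z\rangle=2/3$. It gives $-\mu_s/P=(1+\kappa)m_N/(3m_\Lambda)+\frac23m_N(1/m_K-1/m_\Lambda)$, which equals $j_0$.

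For the second moment, Eqs. (6) and (16) give

$$\bar n(M)=n_0-(a_\Lambda+a_K)\big(\tfrac12-w_0\big)(1-\xi),\qquad n_0=\frac{a_\Lambda m_\Lambda-a_Km_K}{M_0}. \tag{20}$$

Suppose that

$$\frac{m_\Lambda^2+m_K^2}{2m_\Lambda m_K}\le\frac{a_K}{a_\Lambda}\le\frac{m_\Lambda}{m_K}, \tag{21}$$

where the two limits are about 1.35 and 2.26. The right inequality says that $n_0\ge0$. The left one is equivalent to $\bar n(M)\le n_0[1-(1-\xi)/(2w_0)]$. Comparison with Eq. (19) shows that $\bar n/\bar j$ is largest at threshold. The sharp constant is therefore $n_0/j_0$:

$$\boxed{\,S^-\le C_B\,|\mu_s|,\qquad C_B=\frac{3m_\Lambda m_K\,(a_\Lambda m_\Lambda-a_Km_K)}{m_N\,(m_\Lambda+m_K)\,[\,2m_\Lambda+(\kappa-1)m_K\,]}\,} \tag{22}$$

Equation (16) also gives the second moment exactly, for any radial function:

$$\frac{S^-}{P}=\frac{a_\Lambda-a_K}{2}+\frac{a_\Lambda+a_K}{2}\,(m_\Lambda^2-m_K^2)\,\langle M^{-2}\rangle. \tag{23}$$

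Here $\langle\cdot\rangle$ is the average with $dP/P$. The single number $\langle M^{-2}\rangle$ thus decides the sign. If $a_K/a_\Lambda>m_\Lambda/m_K$, every LFWF of this class gives $S^-<0$.

## III. RESULTS

We use $m_N=938.272$, $m_\Lambda=1115.683$ and $m_K=493.677$ MeV. The remaining inputs are three properties of the free $\Lambda$ and kaon, with momentum fractions taken at 2 GeV.

- **Kaon momentum fraction.** The analysis of Ref. [15] gives $0.340(11)$ for $s+\bar s$ and $0.051(8)$ for $d+\bar d$. Subtracting the latter as the sea gives $a_K\simeq0.29$.
- **Hyperon momentum fraction.** A quenched lattice calculation [16] assigns the $s$ quark a share $0.27/0.67\simeq0.40$ of the valence momentum of the $\Lambda$. Quenched absolute values run high, so we apply this share to the nucleon's empirical valence fraction of about 0.40. This gives $a_\Lambda\simeq0.16$, our least certain input.
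- **Hyperon strange moment.** Isospin and $\mu_\Lambda=-0.613\,\mu_N$ give $1+\kappa=r\,(1.839+\mu^u_\Lambda)$. The light-quark term $\mu^u_\Lambda$ is zero in the quark model and $-0.08$ in flavor SU(3), so $\kappa\simeq1.1$–$1.2$.

These are estimates, and we adopt them with a margin:

$$a_\Lambda\le0.18,\qquad a_K\ge0.27,\qquad\kappa\ge1. \tag{24}$$

The kernel $n$ increases with $a_\Lambda$ and decreases with $a_K$, while $j$ increases with $\kappa$. It is therefore enough to treat the boundary values. For these, Eq. (22) gives $C_B=0.04196/1.2671<0.0332$.

To bound $C_A$ we use the convexity of Eq. (13). Jensen's inequality gives

$$\bar j(v)\ge\frac{(1-\frac32\omega)(d+\omega)\,[\,2+(d+\omega)/r\,]}{(1-\omega)(d+\frac32\omega)^2}.$$

The numerator in Eq. (15) is $a_\Lambda(1-\frac52\omega)$, which is positive only for $\omega<0.4$. Thus $C_A\le0.155\,a_\Lambda$ if the polynomial

$$Q=0.155\,\big(1-\tfrac32\omega\big)(d+\omega)\Big(2+\frac{d+\omega}{r}\Big)-\big(1-\tfrac52\omega\big)(1-\omega)\big(d+\tfrac32\omega\big)^2$$

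is positive on $[0,0.4]$. With $d=0.18908$ and $\epsilon=\omega-0.16$,

$$Q=0.00152-0.0331\,\epsilon+\epsilon^2\,(1.379+2.661\,\epsilon-5.625\,\epsilon^2).$$

The last bracket is concave and exceeds 0.8 at both endpoints, $\epsilon=-0.16$ and $\epsilon=0.24$. Hence $Q>0.00152-0.0331^2/3.2>0.001$, well above the rounding error.

In the other direction, Eq. (14) gives $\bar j(1/4)=3.899$, so $C_A>0.1495\,a_\Lambda$. At the boundary values the sharp constant therefore lies between 0.0269 and 0.0279.

Under the conditions (24), every LFWF in either class obeys

$$S^-\le0.0332\,|\mu_s|. \tag{25}$$

We now identify $\mu_s$ with the full strange moment, as is appropriate when only the $\Lambda K$ state is kept [5,10]. The lattice value $\mu_s=-0.01792(195)(18)$ [11] gives

$$S^-(2\ \text{GeV})\le6.0(7)\times10^{-4}, \tag{26}$$

where the error is that of the lattice moment. Table I shows how the ceiling depends on the inputs.

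**Table I.** Upper bounds for $\kappa\ge1$ and $|\mu_s|=0.01792$.

| Class | $a_\Lambda$ | $a_K$ | Bound on $C$ | Bound on $S^-$ |
|---|---|---|---|---|
| Meson cloud | 0.18 | 0.27 | 0.0279 | $5.0\times10^{-4}$ |
| Rotationally invariant | 0.18 | 0.27 | 0.0332 | $6.0\times10^{-4}$ |
| Rotationally invariant | 0.16 | 0.29 | 0.0174 | $3.2\times10^{-4}$ |
| Rotationally invariant | 0.20 | 0.28 | 0.0417 | $7.5\times10^{-4}$ |

Equation (23) can be checked against Ref. [5], whose first holographic density is isotropic in $\mathbf p$ at all three vertices. We use their constituent masses, $\beta=0.35$ GeV, and the narrow-width estimate that each mean squared mass exceeds its threshold by $\frac32\beta^2$. Equation (16) and its analogs give $\langle w\rangle\simeq0.320$, $a_\Lambda\simeq0.452$ and $a_K\simeq0.572$. For $P=1.27\%$ this yields $S^-\simeq0.00158$, against their numerical value 0.00157.

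The three preferred values of Ref. [5] are 0.00091, 0.00134 and 0.00157. They were given without a factorization scale. All exceed the ceiling (26), so under our assumptions they cannot describe the asymmetry at 2 GeV. For the rotationally invariant class this conclusion does not even need the magnetic moment: Eq. (20) gives $S^-\le n_0P<5.4\times10^{-4}$ at their probability.

An asymmetry of about $5\times10^{-3}$ would be needed to account for the NuTeV anomaly alone [1]. By Eq. (25), the $\Lambda K$ state could supply it only with $\mu_s\le-0.15$, more than eight times the lattice value.

The magnetic moment does not fix the sign of $S^-$. For $a_K>a_\Lambda$, sufficiently hard LFWFs in either class give $S^-<0$, while $\mu_s$ stays negative.

Four qualifications apply to the use of Eq. (26).

1. Other Fock states, such as $\Sigma^*K$ and $\Lambda K^*$, contribute to both observables and may cancel in the magnetic moment [17]. Equation (25) then still bounds the $\Lambda K$ part, but Eq. (26) need not bound the total.
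2. We define $\mu_s$ by the helicity-flip overlap of Ref. [12]. Subtracting noncovariant terms in a truncated Fock space defines a different quantity, which can have the opposite sign [18].
3. The chiral calculations [6,7] include contact terms and contributions at $x=0$, which lie outside Eq. (4). We do not bound those terms.
4. An older lattice determination [19] found $\mu_s=-0.064(14)(9)$. Using it would raise the ceiling by a factor of 3.6.

## IV. CONCLUSIONS

We determined the range of the $\Lambda K$ contribution to $s(x)-\bar s(x)$ at a given contribution to the strange magnetic moment. The bounds (9) are sharp at each $x$ and for each moment. They cover every meson-cloud vertex that does not grow with the invariant mass at fixed $t$, and every rotationally invariant P wave. They contain no width, cutoff, coupling constant or fluctuation probability.

For the second moment the optimal constants are given by Eqs. (15) and (22). With the inputs (24), the two spin couplings give similar ceilings, $5.0\times10^{-4}$ and $6.0\times10^{-4}$. A lattice calculation of the strange momentum fraction of the $\Lambda$ at physical masses would remove the main uncertainty in these constants.
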